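\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Sharp Sobolev Stability for Axisymmetric Manifolds]{Sharp Sobolev Stability of the Positive Mass Theorem for Axisymmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an asymptotically flat axisymmetric $3$-manifold with nonnegative scalar curvature and ADM mass $m$ is within $O(\sqrt m)$ of Euclidean space in $W^{1,p}$ for every $p<2$. No monotonicity, twist or uniform falloff condition is imposed, and horizons are allowed. The estimate holds up to the axis, outside cylinders of total height $O(m)$ and radius at most $\lambda m$, for any $\lambda>4p/(\pi(2-p))$. The rate, the range of $p$ and the range of $\lambda$ are all optimal.
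\end{abstract}
\maketitle

\section{Introduction}

The ADM mass of an asymptotically flat $3$-manifold is
\[
m=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(g_{ij,j}-g_{jj,i})\nu^i .
\]
By the Positive Mass Theorem of Schoen and Yau \cite{SY}, nonnegative scalar curvature implies $m\ge0$, with equality only for Euclidean space. The stability problem asks how close to Euclidean space a manifold of small mass must be; see \cite{Sormani} for a survey.

Lee and Sormani \cite{LS} proved intrinsic flat stability in rotational symmetry. The drawstrings of Kazaras and Xu \cite{KX2} show that this fails in general. Dong and Song \cite{DS} proved Gromov--Hausdorff stability after removing a set of small boundary area, and Wang and Zhang \cite{WZ} extended this to all dimensions. These two results do not locate the removed set, so they give no estimate for the metric on a prescribed region. Other results assume pointwise or integral bounds on the Ricci curvature \cite{KKL,ABK}.

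An axisymmetric metric can be written in cylindrical coordinates as
\begin{equation}\label{metric}
g=e^{2\alpha-2u}(d\rho^2+dz^2)+\rho^2e^{-2u}(d\phi+B\,d\rho+A\,dz)^2 .
\end{equation}
Here $\eta=\partial_\phi$ is the Killing field and $q=e^{2\alpha-2u}(d\rho^2+dz^2)$ is the orbit metric. Let
\[
\Omega_{\rho_0}^{\rho_1}=\{\rho_0\le\rho\le\rho_1,\ |z|\le\rho_1/2\},
\]
and write $\tilde\Omega$ for the solid obtained by rotating a planar set $\Omega$. Bryden \cite[Theorem 1.4 and Section 6]{Bryden} proved that $g$ tends to the Euclidean metric in $W^{1,p}(\tilde\Omega^{\rho_1}_{\rho_0+\sigma})$ as $m\to0$, for $p<2$ and $\sigma>0$. He made three additional assumptions:
\begin{enumerate}[(a)]
\item the metrics are uniformly asymptotically flat;
\item $A=B=0$;
\item on $\{\rho=\rho_0\}$, either $\partial_\rho(\alpha-2u)\le0$, or $\alpha-2u\ge0$; in the second case $\alpha$ must also decay faster at infinity.
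\end{enumerate}
His theorem gives no rate. Kazaras and Xu \cite{KX1} proved an analogue for warped product tori, and expected the restriction $p<2$ to be sharp there. We remove (a)--(c), extend the estimate to the axis, and determine the optimal rate and range.

\begin{definition}\label{admissible}
A smooth Riemannian $3$-manifold $(M,g)$ with compact, possibly empty, boundary is \emph{admissible} if the following hold.
\begin{enumerate}[(i)]
\item $M$ is simply connected and is the union of a compact set and one end, on which $g_{ij}-\delta_{ij}=o_5(r^{-1/2})$ and $\partial g\in L^2$.
\item The circle acts effectively on $M$ by isometries.
\item The scalar curvature $R_g$ is nonnegative and integrable.
\item The mean curvature $H$ of $\partial M$, for the normal pointing into $M$, is nonpositive.
\end{enumerate}
\end{definition}

Here $f=o_k(r^a)$ means $\partial^If=o(r^{a-|I|})$ for $|I|\le k$. The topological condition costs nothing outside the horizon. In a complete asymptotically flat $3$-manifold of any topology, the exterior region of an end is diffeomorphic to $\R^3$ minus finitely many balls and has minimal boundary \cite[Lemma 4.1]{HI}. It is preserved by any circle action, so it is admissible whenever the falloff in (i), and (ii) and (iii), hold.

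We take $\rho$ to be the $q$-harmonic function which vanishes on the axis, has zero normal derivative on $\partial M$, and satisfies $\rho/|\eta|\to1$ at infinity. We take $z$ to be its harmonic conjugate. When $\partial M=\emptyset$ these are the coordinates of \cite{Chrusciel,Bryden}. In general they flatten the horizon into discs, whose size is controlled by the mass.

\begin{prop}\label{coordinates}
Let $(M,g)$ be admissible. The functions $\rho,z$ exist and, together with an angle $\phi$, identify the interior of $M$ with the complement in $\R^3$ of disjoint discs $\{\rho\le a_i,\ z=z_i\}$, one for each component of $\partial M$. In these coordinates $g$ has the form \eqref{metric}, and
\begin{equation}\label{discs}
\sum_i a_i\le\frac4\pi\,m .
\end{equation}
\end{prop}

For connected boundary, \eqref{discs} is due to Chru\'sciel and Nguyen \cite{CN}.

The angle may be replaced by $\phi+f(\rho,z)$, which changes $A$ and $B$ but not
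\[
F=\partial_\rho A-\partial_zB .
\]
Any estimate for $g$ therefore involves a choice of angle. Below, $|\cdot|$ and $\partial$ denote the Euclidean norm and derivative in the coordinates $x=(\rho\cos\phi,\rho\sin\phi,z)$. For $1\le p<2$ put
\[
\lambda_p=\frac{4p}{\pi(2-p)} .
\]

\begin{theorem}\label{main}
Let $1\le p<2$ and $\lambda>\lambda_p$. There is a constant $C=C(p,\lambda)$ with the following property. For every admissible $(M,g)$ of mass $m>0$ there are finitely many disjoint compact intervals $J_i$ with $\sum|J_i|\le Cm$ such that the union of cylinders
\begin{equation}\label{Z}
Z=\bigcup_i\big\{z\in J_i,\ \rho\le\min(|J_i|,\lambda m)\big\}
\end{equation}
contains the discs of Proposition \ref{coordinates}. Moreover, there is a choice of angle on $\R^3\setminus Z$ for which $h=g-\delta_{\R^3}$ and $h=g^{-1}-\delta_{\R^3}$ satisfy
\begin{equation}\label{mainest}
\int_{\BB_L\setminus Z}\big(L^{-p}|h|^p+|\partial h|^p\big)\,dx\le C\,L^{3-p}\Big(\frac mL\Big)^{p/2}
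\end{equation}
on every ball $\BB_L$ of radius $L\ge m$ centered on the axis. If $F\equiv0$, then $A=B=0$ for this choice of angle.
\end{theorem}

Nothing is removed from $\{\rho>\lambda m\}$. Hence we obtain the conclusion of \cite[Theorem 1.4]{Bryden} without (a)--(c), and with a rate.

\begin{cor}\label{offaxis}
Let $1\le p<2$, $\lambda>\lambda_p$ and $0<\rho_0<\rho_1$. If $(M,g)$ is admissible and $m<\rho_0/\lambda$, then, for the angle of Theorem \ref{main},
\[
\|g-\delta_{\R^3}\|_{W^{1,p}(\tilde\Omega_{\rho_0}^{\rho_1})}+\|q-\delta_{\R^2}\|_{W^{1,p}(\Omega_{\rho_0}^{\rho_1})}\le C(p,\lambda,\rho_0,\rho_1)\sqrt m .
\]
\end{cor}

The next theorem shows, in turn, that $\lambda=\lambda_p$ is not allowed, that stability fails for $p\ge2$ in every equivariant chart, and that $\sqrt m$ cannot be improved.

\begin{theorem}\label{sharp}
There are sequences of admissible metrics $g_n$ on $\R^3$, with $F\equiv0$ and masses $m_n>0$, having each of the following behaviors.
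\begin{enumerate}[(i)]
\item Given $1\le p<2$, we have $\lambda_pm_n\to1$, and for all choices of angle the $W^{1,p}$ norm of $g_n$ on $\{\lambda_pm_n<\rho<2,\ |z|<1\}$ tends to infinity.
\item The $g_n$ are uniformly asymptotically flat and $m_n\to0$. If $\Omega\subset\{\rho>0\}$ is a compact rectangle and $\Psi_n:\tilde\Omega\to\R^3$ are equivariant embeddings whose images contain $\{(\rho-1)^2+z^2\le n^{-2}\}$, then $\|\Psi_n^*g_n\|_{W^{1,2}(\tilde\Omega)}\to\infty$.
\item The $g_n$ are uniformly asymptotically flat and $m_n\to0$. For some $c>0$ and all choices of angle, $\|g_n-\delta_{\R^3}\|_{L^1(\tilde\Omega_1^2)}\ge c\sqrt{m_n}$.
\end{enumerate}
\end{theorem}

We also obtain estimates for volumes, areas and distances. Their qualitative forms were proved in \cite{Bryden} away from the axis and under additional hypotheses, with distances bounded only from above.

\begin{theorem}\label{geometric}
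Let $(M,g)$ be admissible, and apply Theorem \ref{main} with $p=1$ and $\lambda=2$. For $L\ge m$ and every measurable $E\subset\BB_L\setminus Z$,
\[
\big|\mathrm{vol}_g(E)-|E|\big|\le CL^{5/2}\sqrt m,
\]
where $C$ is an absolute constant. If $\Omega=\Omega_{\rho_0}^{\rho_1}$ and $m<\rho_0/2$, then
\[
\big|\mathrm{Area}_g(\Sigma)-|\Sigma|\big|\le C(\Omega,\Sigma)\sqrt m,\qquad
\big|d_q(x,y)-|x-y|\big|\le C(\Omega)\sqrt m
\]
for every compact axisymmetric $C^1$ surface $\Sigma\subset\tilde\Omega$ and all $x,y\in\Omega$. Here $d_q$ is the length distance of $(\Omega,q)$.
\end{theorem}

We follow \cite{Bryden} in estimating $u$ first, then $\alpha-2u$ through the scalar curvature equation, and then their exponentials. Assumption (c) is used there to control a boundary term on $\{\rho=\rho_0\}$. We integrate all the way to the axis instead. This produces the trace of $u$ on the axis, which the mass does not control. However, since $\alpha=0$ on the axis, that term cancels exactly against another one (Lemma \ref{identity}). What remains is estimated by a Rellich type identity, in which the horizon contributes with a favorable sign (Lemma \ref{test}). The resulting estimates are local and scale invariant, so they can be summed up to the axis.

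\section{Background Information}

We write $\zeta=\rho+iz$ and $w=\alpha-2u$. The operators $\nabla$ and $\Delta$ are those of the flat $(\rho,z)$ plane, and planar integrals are taken with respect to $d\rho\,dz$. We use the same letter for $Z$ and for its image in the plane.

\subsection{Cylindrical coordinates}
We use the following result of Chru\'sciel \cite[Section 2.1 and Theorem 2.7]{Chrusciel}. Suppose that $M$ has no boundary and satisfies (i) and (ii) of Definition \ref{admissible}. Then $M$ is equivariantly diffeomorphic to $\R^3$ and $g$ has the form \eqref{metric}. The functions $u,\alpha,A,B/\rho$ are smooth on $\R^3$, $\alpha$ vanishes on the axis, and
\begin{equation}\label{falloff}
u=o_2(r^{-1/2}),\quad \alpha=o_1(r^{-1/2}),\quad A=o_2(r^{-3/2}),\quad B/\rho=o_2(r^{-5/2}).
\end{equation}

If $\partial M\ne\emptyset$, its components are invariant spheres. As in \cite[Section 2.1]{CN}, fill them with balls, extend the action and the metric with no condition on the curvature, and apply Chru\'sciel's theorem. Mark the resulting functions with $\sharp$. Let $Q$ be the orbit space of $M$ and $\hat Q$ its double across the axis. Then $\hat Q$ is the $\zeta_\sharp$ plane minus finitely many smooth Jordan domains, each symmetric under $\zeta_\sharp\mapsto-\bar\zeta_\sharp$.

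The parallel slit theorem \cite[Chapter VII]{Nehari} gives a unique conformal map
\[
\zeta=\zeta_\sharp+O(1/\zeta_\sharp)
\]
from the interior of $\hat Q$ onto the complement of finitely many horizontal segments. By uniqueness it commutes with the reflection. So the segments are $[-a_i,a_i]\times\{z_i\}$, and $\rho=\mathrm{Re}\,\zeta$ is odd and positive on the right half. Since $z$ is constant on each boundary curve, $\rho$ has zero normal derivative there.

Open one segment into a circle by the inverse Joukowski map, and apply the Kellogg--Warschawski theorem \cite[Section 3.3]{Pommerenke}. This shows that $\zeta$ is smooth on $\hat Q$ and that $d\zeta\neq0$ except over the tips of the segments. Near the tip $\zeta_i=a_i+iz_i$, the function
\[
\tau=\sqrt{\zeta-\zeta_i},\qquad\mathrm{Re}\,\tau\ge0,
\]
is a smooth boundary chart. From now on we view $Q$ as the half plane $\{\rho\ge0\}$ cut along the \emph{slits} $[0,a_i]\times\{z_i\}$, each of which has two sides.

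In the new coordinates $g$ again has the form \eqref{metric}, with
\[
u=u_\sharp+\log(\rho/\rho_\sharp),\qquad\alpha=\alpha_\sharp+\log(\rho/\rho_\sharp)-\log|d\zeta/d\zeta_\sharp| .
\]
The quotient $\rho/\rho_\sharp$ is smooth, even and positive. It equals $|d\zeta/d\zeta_\sharp|$ on the axis, and it is $1+O(r^{-2})$ at infinity, with corresponding decay of all derivatives. Consequently:
\begin{itemize}
\item $u$ is smooth on $\hat Q$, and $\alpha=0$ on the axis;
\item $A$ is even in $\rho$, $B$ is odd, and \eqref{falloff} still holds;
\item near $\zeta_i$, the function $w+\frac12\log|\zeta-\zeta_i|$ is smooth in $\tau$.
\end{itemize}
If $\rho'$ has the properties which define $\rho$, the maximum principle and the Hopf lemma give $\rho'\le(1+\varepsilon)\rho$ for all $\varepsilon>0$, and conversely. Thus $\rho$ is unique. This proves Proposition \ref{coordinates}, except for \eqref{discs}.

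\subsection{The mass formula}
The scalar curvature formula of \cite{Brill}, in the form \cite[(3.3)]{CN}, can be written as
\begin{equation}\label{scalar}
-\Delta w=\mu-\frac2\rho u_\rho,\qquad
\mu=\frac12e^{2\alpha-2u}R_g+|\nabla u|^2+\frac14\rho^2e^{-2\alpha}F^2\ge0 .
\end{equation}
For a metric \eqref{metric} with the falloff \eqref{falloff} and with $\alpha=0$ on the axis, \cite[(3.2)]{CN} gives
\begin{equation}\label{flux}
4m=\lim_{r\to\infty}\int_{\Gamma_r}\rho\Big(\frac\alpha r-\partial_rw\Big)dl,\qquad\Gamma_r=\{|\zeta|=r,\ \rho\ge0\}.
\end{equation}
The area form of a horizontal plane is $\rho e^w\,d\rho\,d\phi$. Hence on either side of a slit, with $n$ the outward Euclidean normal of $Q$,
\begin{equation}\label{H}
\partial_nw=-e^{\alpha-u}H\ge0 .
\end{equation}
Let $dl_q$ be the $q$-length measure on the sides of the slits. We collect the nonnegative terms into the measure
\[
\nu=\rho\mu\,d\rho\,dz+\rho|H|\,dl_q+\pi\sum_ia_i\delta_{\zeta_i}.
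\]

\begin{lemma}\label{identity}
We have $\nu(Q)=4m$. Moreover, let $\psi$ be a smooth odd function on $\hat Q$ with zero normal derivative on $\partial\hat Q$, which is harmonic and bounded near infinity. Put $k=\psi/\rho$. Then for every constant $c$,
\begin{equation}\label{dual}
\int_Q(w+2c)(-\Delta\psi)=\int_Qk\,d\nu+2\int_Q(u-c)\,k_\rho .
\end{equation}
\end{lemma}

\begin{proof}
At first we impose no condition on $\psi$ at infinity. The function $k$ is smooth on $\hat Q$. Let $Q_r=Q\cap\{|\zeta|<r\}$ with $r$ large. Apply Green's formula on $Q_r$ with small discs about the tips removed:
\[
\int w(-\Delta\psi)=\int\psi\mu-2\int ku_\rho+\oint(\psi\,\partial_nw-w\,\partial_n\psi).
\]
By \eqref{H}, the slits contribute $\int\psi|H|\,dl_q$. On the circle of radius $\varepsilon$ about $\zeta_i$ we have
\[
\partial_nw=\frac1{2\varepsilon}+O(\varepsilon^{-1/2}),\qquad w\,\partial_n\psi=O(\varepsilon^{-1/2}\log\varepsilon),
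\]
so this circle contributes $\pi\psi(\zeta_i)$ in the limit. On the axis $w=-2u$ and $\psi_\rho=k$, so the axis contributes $-2\int uk\,dz$.

Since the slits are horizontal, integration by parts in $\rho$ gives
\[
-2\int_{Q_r}ku_\rho=2\int_{Q_r}uk_\rho+2\int_{\rm axis}uk\,dz-2\int_{\Gamma_r}\frac{u\psi}r\,dl .
\]
The two integrals over the axis cancel, and we obtain
\[
\int_{Q_r}w(-\Delta\psi)=\int_{Q_r}k\,d\nu+2\int_{Q_r}uk_\rho-\int_{\Gamma_r}\Big(w\,\partial_r\psi-\psi\,\partial_rw+\frac{2u\psi}r\Big)dl .
\]
Taking $\psi=\rho$ and using \eqref{flux} gives $\nu(Q)=4m$.

The same computation applies to the pair $(w+2c,u-c)$, with the same measure $\nu$. If $\psi$ is odd, harmonic and bounded near infinity, then
\begin{equation}\label{kinfty}
k=O(r^{-2}),\qquad\nabla k=O(r^{-3}).
\end{equation}
The integral over $\Gamma_r$ then tends to zero, which proves \eqref{dual}.
\end{proof}

In particular $\pi\sum a_i\le4m$, which completes the proof of Proposition \ref{coordinates}. For example, the Schwarzschild exterior has $a_1=m$ and $\int\rho|\nabla u|^2=(4-\pi)m$. If $m=0$, then $\nu=0$ and $g$ is Euclidean, so we assume $m>0$.

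\subsection{Two standard estimates}
If $\Omega$ is a rectangle in the plane, Trudinger's inequality \cite[Theorem 7.15]{GT} and the extension theorem give
\begin{equation}\label{trudinger}
\|f\|_{W^{1,2}(\Omega)}\le K\quad\Longrightarrow\quad\int_\Omega e^{t|f|}\le C(\Omega,K,t)\quad\text{for all }t<\infty .
\end{equation}
For bounded domains $\Omega'\Subset\Omega$ in any dimension and $1<s<\infty$, subtracting a Newtonian potential and using \cite[Theorem 9.9]{GT} gives
\begin{equation}\label{interior}
\|f\|_{W^{2,s}(\Omega')}\le C\big(\|f\|_{L^1(\Omega)}+\|\Delta f\|_{L^s(\Omega)}\big).
\end{equation}

\section{Sobolev Estimates for $u$}

Fix $1\le p<2$ and $\lambda>\lambda_p$. Choose $\kappa\in[\frac12,1)$ with $\kappa\lambda>\lambda_p$, and set $\beta=2/(\pi\kappa\lambda)$. Since $2/(\pi\lambda_p)=\frac1p-\frac12$, we can choose exponents $t>4$ and $s\in(1,2)$ with
\begin{equation}\label{exponents}
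\beta<\frac2t<\frac1p-\frac12,\qquad\frac1s=\frac12+\frac1t .
\end{equation}
Until the end of the proof of Theorem \ref{main}, constants $C$ depend only on $p$ and $\lambda$, and on any auxiliary exponent in the statement at hand.

We work on rectangles whose size is comparable to their distance from the axis. For $\ell,r>0$ and $z_0\in\R$ let
\begin{gather*}
S=[\ell,2\ell]\times[z_0-\ell,z_0+\ell],\qquad S^*=(\kappa\ell,4\ell)\times(z_0-2\ell,z_0+2\ell),\\
\cR(z_0,r)=[0,r]\times[z_0-r,z_0+r].
\end{gather*}
The mass seen from $S$ at larger and larger scales is recorded by
\[
\theta_j=\frac{\nu(\cR(z_0,2^{j+2}\ell))}{2^j\ell},\qquad
\Theta=\sum_{j\ge0}2^{-j/4}\theta_j^{1/2},\qquad\Upsilon=\sum_{j\ge0}\theta_j^{1/2}.
\]

\begin{definition}
The rectangle $S$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $S^*$ meets no slit, and $a_i\le\max(\ell,|z_i-z_0|)$ for all $i$;
\item $\int_{S^*}\mu\le2\pi\beta$;
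\item $\theta_j\le4$ for all $j\ge0$.
\end{enumerate}
\end{definition}

For a regular rectangle, $\Theta\le\min(C,\Upsilon)$. The quantities $u,\alpha,\rho A,\rho B,\theta_j$ and the conditions above are unchanged when the metric and the coordinates are rescaled together. So in estimates on a single regular rectangle we \emph{normalize} to $\ell=1$ and $z_0=0$. We then put
\[
T_j=(2^j,2^{j+2})\times(-2^j,2^j),\qquad K_j=[0,2^{j+2}]\times[-2^j,2^j],\qquad K_{-1}=\emptyset .
\]
By (R1), no slit meets $T_j$. Let $\bar u$ be the mean of $u$ over $T_0$.

\begin{lemma}\label{ulemma}
Let $S$ be regular and normalized. Then $|\bar u|\le C_0\Upsilon$ with $C_0$ an absolute constant, and
\[
\|u-\bar u\|_{W^{1,2}(S^*)}\le C\theta_0^{1/2},\qquad
\Big(\int_{K_j}\rho\,(u-\bar u)^2\Big)^{1/2}\le C\,2^{3j/2}\sum_{i\le j}\theta_i^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\rho|\nabla u|^2\,d\rho\,dz\le\nu$, we have
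\[
\int_{K_j}\rho|\nabla u|^2\le2^j\theta_j,\qquad\int_{T_j}|\nabla u|^2\le\theta_j,\qquad\int_{S^*}|\nabla u|^2\le2\theta_0 .
\]
The estimate on $S^*$ follows from the Poincar\'e inequality. Let $u_j$ be the mean of $u$ over $T_j$. Consecutive rectangles $T_j$ overlap in a fixed proportion, so the Poincar\'e inequality also gives
\[
|u_{j+1}-u_j|\le C(\theta_j^{1/2}+\theta_{j+1}^{1/2})
\]
with an absolute constant. As $u_j\to0$, this bounds $\bar u=u_0$. It also gives $|u_j-\bar u|\le C\sum_{i\le j}\theta_i^{1/2}$.

The rectangle $K_j$ may contain slits, but almost every horizontal line avoids them. Put $r=2^j$ and $f=u-u_j$. On such a line, for $\rho,\rho'\in(0,4r)$,
\[
f(\rho)^2\le2f(\rho')^2+2\Big|\log\frac\rho{\rho'}\Big|\int_0^{4r}xf'(x)^2\,dx .
\]
Multiply by $\rho$, integrate over $K_j$, and average over $\rho'\in(r,4r)$. This gives
\[
\int_{K_j}\rho f^2\le Cr\int_{T_j}f^2+Cr^2\int_{K_j}\rho|\nabla u|^2\le Cr^3\theta_j ,
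\]
and the last estimate follows.
\end{proof}

\section{Sobolev Estimates for $\alpha-2u$ and $e^\alpha$}

Throughout this section $S$ is regular and normalized. We estimate $w$ by duality, using \eqref{dual}. Let $\varphi\in C_c^\infty(S^*)$ with $|\varphi|\le1$, and extend $\varphi$ to an odd function on $\hat Q$. Its integral vanishes, so we can solve the Neumann problem
\[
-\Delta\psi=\varphi,\qquad\partial_n\psi=0,\qquad\psi(\infty)=0
\]
on the compact bordered Riemann surface $\hat Q\cup\{\infty\}$. The solution is unique, hence odd. The function $k=\psi/\rho$ satisfies \eqref{kinfty} and
\begin{equation}\label{keq}
\Delta k+\frac2\rho k_\rho=-\frac\varphi\rho\ \text{ in }Q,\qquad k_z=0\ \text{ on the slits},\qquad k_\rho=0\ \text{ on the axis}.
\end{equation}
We need bounds for $k$ that do not depend on the number or arrangement of the slits. They come from multiplying \eqref{keq} by a weight times $k_\rho$, in the manner of Rellich \cite{Rellich}.

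\begin{lemma}\label{test}
For every $j\ge0$,
\[
\int_{K_j\setminus K_{j-1}}\frac{k_\rho^2}\rho\le C\,2^{-7j/2},\qquad\sup_{K_j\setminus K_{j-1}}|k|\le C\,2^{-5j/4}.
\]
\end{lemma}

\begin{proof}
In this proof let $r=|\zeta+1|$, $b=(r+\rho+1)^{7/2}$ and $\xi=z/(r+\rho+1)$. Then
\[
b_\rho=\frac{7b}{2r},\qquad b_z=\xi b_\rho,\qquad1+\xi^2=\frac{2r}{r+\rho+1}\le\frac r\rho .
\]
Consider the vector field $\mathbf X=b\big(\frac12(k_z^2-k_\rho^2),\,-k_\rho k_z\big)$. By \eqref{keq},
\[
\mathrm{div}\,\mathbf X=\mathcal Q+\frac{bk_\rho\varphi}\rho,\qquad
\mathcal Q=b_\rho\Big(\frac12k_z^2-\frac12k_\rho^2-\xi k_\rho k_z+\frac{4r}{7\rho}k_\rho^2\Big).
\]
We have $|\xi k_\rho k_z|\le\frac{15}{32}k_z^2+\frac8{15}\xi^2k_\rho^2$ and $\frac12+\frac8{15}\xi^2\le\frac{8r}{15\rho}$. Therefore
\[
\mathcal Q\ge b_\rho\Big(\frac1{32}k_z^2+\frac{4r}{105\rho}k_\rho^2\Big)\ge\frac1C\Big(r^{5/2}|\nabla k|^2+r^{7/2}\frac{k_\rho^2}\rho\Big).
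\]

We claim that the outward flux of $\mathbf X$ is nonpositive. Its density is $-\frac12bk_z^2$ on the axis and zero on the slits. The flux through large half circles tends to zero by \eqref{kinfty}. Near a tip, $k$ is smooth in $\tau$ and satisfies the Neumann condition on $\{\mathrm{Re}\,\tau=0\}$. Hence $k=k(\zeta_i)+c_i\,\mathrm{Im}\,\tau+O(|\tau|^2)$ with $c_i$ real, and
\[
k_\rho-ik_z=-\frac{ic_i}{2\tau}+O(1).
\]
On the circle $\zeta=\zeta_i+\varepsilon e^{i\vartheta}$ the outward normal of the domain is $n=-e^{i\vartheta}$, so
\[
\mathbf X\cdot n=\frac b2\,\mathrm{Re}\big[(k_\rho-ik_z)^2e^{i\vartheta}\big]=-\frac{b\,c_i^2}{8\varepsilon}+O(\varepsilon^{-1/2}).
\]
The flux through this circle tends to $-\frac\pi4b(\zeta_i)c_i^2\le0$, and the claim follows.

By the divergence theorem, $\int_Q\mathcal Q\le\int b|k_\rho\varphi|/\rho<\infty$. By Cauchy--Schwarz the right side is at most $C(\int_Q\mathcal Q)^{1/2}$. Thus
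\begin{equation}\label{rellich}
\int_Q\Big(r^{5/2}|\nabla k|^2+r^{7/2}\frac{k_\rho^2}\rho\Big)\le C ,
\end{equation}
which contains the first assertion.

For the second assertion we use the maximum principle on $Q$, together with the Hopf lemma on $\partial M$. Every smooth function of $\rho$ alone satisfies the Neumann condition. Choose a smooth concave $\Psi$ with $0\le\Psi(\rho)\le5\rho$ for $\rho\ge0$ and $\Psi''\le-1$ on $[0,4]$. Comparison gives $|\psi|\le\Psi(\rho)$, so $|k|\le5$ everywhere.

Now let $j\ge2$, and put $r_j=2^j$ and $e_j=2^{-5j/4}$. By \eqref{rellich}, the integral of $|\nabla k|^2$ over $T_j$, and over $K_j\cap\{|z|>r_j/2\}$, is at most $Ce_j^2$. Since $k\to0$ at infinity, the telescoping argument of Lemma \ref{ulemma} gives $r_j^{-2}\int_{T_j}k^2\le Ce_j^2$. By Fubini's theorem we can choose $\rho^*\in(r_j,4r_j)$, and heights $z^\pm$ different from all $z_i$ with $r_j/2<\pm z^\pm<r_j$, such that
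\[
\int_{-r_j}^{r_j}\big(r_j^{-1}k^2+r_jk_z^2\big)(\rho^*,z)\,dz+r_j\int_0^{4r_j}k_\rho^2(\rho,z^\pm)\,d\rho\le Ce_j^2 .
\]
It follows that $|k|\le Ce_j$ on the top, bottom and right sides of $[0,\rho^*]\times[z^-,z^+]$. These sides meet no slit, and the rectangle contains $S^*$ and lies in $K_j$. Outside it $\psi$ is harmonic, so comparison with $\pm Ce_j\rho$ gives $|k|\le Ce_j$ on $Q\setminus K_j$.
\end{proof}

\begin{lemma}\label{L1}
We have $\|w+2\bar u\|_{L^1(S^*)}\le C\Theta$.
\end{lemma}

\begin{proof}
Apply \eqref{dual} with $c=\bar u$, and split $Q$ into the sets $K_j\setminus K_{j-1}$. By Lemma \ref{test} and (R3),
\[
\int_Q|k|\,d\nu\le C\sum_j2^{-5j/4}\,2^j\theta_j\le C\Theta .
\]
By Cauchy--Schwarz and Lemmas \ref{ulemma} and \ref{test},
\[
\int_Q|u-\bar u||k_\rho|\le C\sum_j2^{-7j/4}\,2^{3j/2}\sum_{i\le j}\theta_i^{1/2}\le C\Theta .
\]
So $|\int(w+2\bar u)\varphi|\le C\Theta$, and we take the supremum over $\varphi$.
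\end{proof}

We can now separate the part of $\alpha$ that limits the exponent $p$. The exponential estimate below is the argument of Brezis and Merle \cite{BM}; a version of it also appears in \cite{Bryden}.

\begin{prop}\label{alpha}
On $S$ we can write $\alpha=P+v$ with $P\ge0$ and
\[
\|v\|_{W^{1,2}(S)}\le C\Theta,\qquad\|P\|_{W^{1,s'}(S)}\le C\Theta,\qquad\|e^P\|_{L^{t'}(S)}\le C
\]
for every $s'<2$ and $t'<2/\beta$. In particular $\|e^\alpha\|_{L^t(S)}\le C$.
\end{prop}

\begin{proof}
Define
\[
P(x)=\frac1{2\pi}\int_{S^*}\log\frac6{|x-y|}\,\mu(y)\,dy .
\]
Since $\mathrm{diam}\,S^*<6$, we have $P\ge0$ on $S^*$. Since $\int_{S^*}\mu\le2\theta_0$, Minkowski's inequality gives $\|P\|_{W^{1,s'}(S^*)}\le C\theta_0\le C\Theta$. If $\mu$ vanishes on $S^*$, then $P=0$. Otherwise Jensen's inequality and (R2) give
\[
e^{t'P(x)}\le\Big(\int_{S^*}\mu\Big)^{-1}\int_{S^*}\Big(\frac6{|x-y|}\Big)^{t'\beta}\mu(y)\,dy ,
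\]
and the integral of this over $S$ is bounded because $t'\beta<2$.

By \eqref{scalar}, the function $v_0=w+2\bar u-P$ satisfies $\Delta v_0=2u_\rho/\rho$ in $S^*$. Lemmas \ref{ulemma} and \ref{L1} and \eqref{interior} give $\|v_0\|_{W^{2,2}(S)}\le C\Theta$. Take $v=v_0+2(u-\bar u)$. The last assertion follows from H\"older's inequality with $t<t'<2/\beta$, and \eqref{trudinger}.
\end{proof}

\section{The Excised Set and Sobolev Estimates for $A$ and $B$}

We now return to the original scale and remove the places where $\nu$ concentrates near the axis. Fix $\epsilon\in(0,\beta/2]$ so small that
\begin{equation}\label{gamma}
\gamma:=\frac{6C_0\sqrt\epsilon}{\log2}\le\frac{2-p}{2p}.
\end{equation}
Note that $\epsilon<1/4$. Call the box $\cR(z,r)$ \emph{heavy} if $\nu(\cR(z,r))>\epsilon r$.

A heavy box has $r<4m/\epsilon$. For small $r$ we have $\nu(\cR(z,r))\le C_gr^2$, with $C_g$ depending on the metric, so the sizes of heavy boxes are bounded below. As $\nu$ is finite, the heavy boxes lie in a bounded set. Therefore the closure of the union of their intervals $[z-r,z+r]$ consists of finitely many disjoint compact intervals $J_i$. By the Vitali covering lemma, this union is covered by the fivefold dilates of a disjoint subfamily. Hence
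\[
\sum_i|J_i|\le\frac{10\,\nu(Q)}\epsilon=\frac{40m}\epsilon .
\]

Define $Z$ by \eqref{Z}. It contains the part of every heavy box that lies in $\{\rho\le\lambda m\}$. The box $\cR(z_i,a_i)$ has measure at least $\pi a_i$, so it is heavy, and $a_i\le4m/\pi<\lambda m$. Thus $Z$ contains the slits.

Let $U=\{\rho\ge0\}\setminus Z$. Let $\cS$ be the family of rectangles $S$ with $\ell=2^n\lambda m$, $n\in\mathbb Z$, and $z_0\in\ell\mathbb Z$ which are not contained in $Z$. They cover $U\cap\{\rho>0\}$.

\begin{lemma}\label{cover}
Every $S\in\cS$ is regular, and $e^{3|\bar u|}\le C\max(1,\lambda m/\ell)^\gamma$.
\end{lemma}

\begin{proof}
Suppose that $n\ge0$. Then $a_i\le4m/\pi\le\lambda_pm<\kappa\ell$, which gives (R1). Also
\[
\int_{S^*}\mu\le\frac{4m}{\kappa\lambda m}=2\pi\beta,\qquad\theta_j\le\frac{4m}{2^j\ell}\le4 .
\]

Suppose that $n<0$. Then $S\subset\{\rho\le\lambda m\}$ and $S\not\subset Z$, so no box $\cR(z_0,r)$ with $r\ge2\ell$ is heavy. This gives $\theta_j\le4\epsilon$ and $\int_{S^*}\mu\le8\epsilon\le2\pi\beta$. Taking $r=\max(2\ell,a_i,|z_i-z_0|)$ gives $\pi a_i\le\epsilon r$. Hence $a_i\le\frac1{12}\max(2\ell,|z_i-z_0|)$, which implies (R1).

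Finally let $n^-=\max(-n,0)$. We have $\theta_j\le4\epsilon$ for $j<n^-$, and $\theta_j\le4\cdot2^{n^--j}$ for $j\ge n^-$. So $\Upsilon\le2\sqrt\epsilon\,n^-+7$, and Lemma \ref{ulemma} gives $e^{3|\bar u|}\le C\,2^{\gamma n^-}$.
\end{proof}

The mass controls $e^{-\alpha}F$ rather than $F$, and we have no bound for $e^\alpha$ inside $Z$. We therefore construct the angle from the values of $F$ on $U$ only.

\begin{prop}\label{gauge}
There is a choice of angle on $\R^3\setminus Z$ such that $A$ and $B$ agree on $U$ with functions $\tilde A$ and $\tilde B$ which satisfy
\[
\|\tilde A\|_{W^{1,s}(S)}+\|\tilde B\|_{W^{1,s}(S)}\le C\Theta
\]
for each $S\in\cS$, after normalizing $S$. If $F\equiv0$, then $\tilde A=\tilde B=0$.
\end{prop}

\begin{proof}
Let $\tilde F=F$ on $U$ and $\tilde F=0$ on $Z$. By Proposition \ref{alpha}, each $S\in\cS$ satisfies $\int_S\rho e^{2\alpha}\le C\ell^3$. At most $Cr/\ell$ rectangles of size $\ell$ meet $\cR(z,r)$, and none if $\ell>r$. Summing over $\ell$ gives $\int_{U\cap\cR(z,r)}\rho e^{2\alpha}\le Cr^3$. Since $\frac14\rho^3e^{-2\alpha}F^2\,d\rho\,dz\le\nu$, Cauchy--Schwarz gives
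\begin{equation}\label{Fbound}
\int_{\cR(z,r)}\rho^2|\tilde F|\le Cr^{3/2}\,\nu(\cR(z,r))^{1/2}.
\end{equation}

Regard $\tilde F/\rho$ as a function on $\R^4\times\R$, with $\rho$ the radius in $\R^4$. The volume element is $2\pi^2\rho^3\,d\rho\,dz$ and the Newtonian kernel is a multiple of $|x-y|^{-3}$. So by \eqref{Fbound} the Newtonian potential $\omega$ of $\tilde F/\rho$ is well defined, and
\[
\omega_{\rho\rho}+\frac3\rho\omega_\rho+\omega_{zz}=\frac{\tilde F}\rho .
\]
Since $F/\rho$ is smooth and even in $\rho$ on $U$, so is $\omega$. Put
\[
\tilde A=2\omega+\rho\omega_\rho,\qquad\tilde B=-\rho\omega_z .
\]
Then $\partial_\rho\tilde A-\partial_z\tilde B=F$ on $U$. The set $U$ is simply connected, since it is preserved by increasing $\rho$ and contains $\{\rho>\lambda m\}$. Therefore $(B-\tilde B)\,d\rho+(A-\tilde A)\,dz=df$ for a smooth function $f$ on $U$, even across the axis. With the angle $\phi+f$, the coefficients $A,B$ are replaced by $\tilde A,\tilde B$.

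Now normalize $S\in\cS$. The set $S^*\cap U$ is covered by a bounded number of rectangles of $\cS$ of comparable size. By Proposition \ref{alpha} and \eqref{exponents},
\[
\|\tilde F\|_{L^s(S^*)}\le\|e^{-\alpha}F\|_{L^2(S^*\cap U)}\,\|e^\alpha\|_{L^t(S^*\cap U)}\le C\theta_0^{1/2}.
\]
The integral of $|x-y|^{-3}$ over the points $x\in\R^5$ lying above $S^*$ is at most $C(1+|y|)^{-3}$. Hence, by \eqref{Fbound},
\[
\|\omega\|_{L^1(S^*)}\le C\sum_j2^{-3j}\,2^{3j/2}(2^j\theta_j)^{1/2}\le C\Theta .
\]
Applying \eqref{interior} in $\R^5$ gives $\|\omega\|_{W^{2,s}(S)}\le C\Theta$.
\end{proof}

\section{Proofs of the Theorems}

We first combine the estimates on a single rectangle. From now on the angle is that of Proposition \ref{gauge}. Besides the metric and its inverse, we treat the functions
\begin{equation}\label{scalars}
e^{b\alpha-cu}-1,\qquad|b|\le2,\quad|c|\le3 .
\end{equation}

\begin{lemma}\label{local}
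Let $h$ be $g-\delta_{\R^3}$, $g^{-1}-\delta_{\R^3}$ or one of the functions \eqref{scalars}. For every $S\in\cS$,
\[
\int_{\tilde S\setminus Z}\big(\ell^{-p}|h|^p+|\partial h|^p\big)\,dx\le C\,\ell^{3-p}\big(e^{3|\bar u|}\Upsilon\big)^p .
\]
\end{lemma}

\begin{proof}
Normalize $S$. Consider the components of $h$ in the frame $\partial_\rho,\rho^{-1}\partial_\phi,\partial_z$, whose derivatives are bounded on $\tilde S$. By \eqref{metric}, each component is a sum of terms of two kinds. The first kind is \eqref{scalars}. The second is $\pm e^{-2u}$ or $\pm e^{2u-2\alpha}$ times a monomial of degree one or two in $\rho A,\rho B$.

Write $\mathbf a=(\tilde A,\tilde B)$ and $\alpha=P+v$, and put
\begin{gather*}
W=e^{2|v|+3|u|},\qquad\Lambda=e^P+|\mathbf a|,\\
X=|u|+|\alpha|+|\nabla u|+|\nabla\alpha|,\qquad Y=|\mathbf a|+|\nabla\mathbf a| .
\end{gather*}
Since $P\ge0$, we have $\Lambda\ge1$ and $e^{-2\alpha}\le e^{2|v|}$. Hence, on $S\cap U$,
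\[
|h|+|\partial h|\le C\,W\big(\Lambda^2X+\Lambda Y\big).
\]
Recall that $\Theta\le\min(C,\Upsilon)$ and that $W^{1,s}(S)\subset L^t(S)$. Lemma \ref{ulemma}, Propositions \ref{alpha} and \ref{gauge}, and \eqref{trudinger} give the following bounds on $S$, for all $t'<\infty$ and $s'<2$:
\[
\|W\|_{L^{t'}}\le Ce^{3|\bar u|},\qquad\|\Lambda\|_{L^t}\le C,\qquad\|X\|_{L^{s'}}+\|Y\|_{L^s}\le C\Upsilon .
\]
By \eqref{exponents}, we can take $t'$ so large and $s'$ so close to $2$ that
\[
\frac1{t'}+\frac2t+\frac1{s'}\le\frac1p,\qquad\frac1{t'}+\frac1t+\frac1s\le\frac1p .
\]
H\"older's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{offaxis}}
The set $Z$ and the angle were constructed in Section 5. We prove \eqref{mainest} for every $h$ in Lemma \ref{local}.

Let $\cS_\ell$ be the set of rectangles of $\cS$ of size $\ell$ which meet $\BB_L$. It is empty unless $\ell\le L$, and it has at most $N=5L/\ell$ elements. A given point lies in at most $\min(N,2^{j+4})$ of the corresponding boxes $\cR(z_0,2^{j+2}\ell)$. Since $\nu(Q)=4m$,
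\[
\sum_{S\in\cS_\ell}\theta_j(S)\le C\,\frac m\ell\min(1,2^{-j}N).
\]
By the inequalities of H\"older and Minkowski,
\begin{align*}
\Big(\sum_{S\in\cS_\ell}\Upsilon(S)^p\Big)^{1/p}
&\le N^{\frac1p-\frac12}\sum_{j\ge0}\Big(\sum_{S\in\cS_\ell}\theta_j(S)\Big)^{1/2}\\
&\le C\Big(\frac L\ell\Big)^{1/p}\Big(\frac mL\Big)^{1/2}\Big(1+\log\frac L\ell\Big).
\end{align*}
Since $m\le L$, Lemma \ref{cover} gives $e^{3|\bar u|}\le C(L/\ell)^\gamma$. Summing Lemma \ref{local} over $\cS_\ell$ and over the dyadic sizes $\ell\le L$, we bound the left side of \eqref{mainest} by
\[
C\,L^{3-p}\Big(\frac mL\Big)^{p/2}\sum_{\ell\le L}\Big(\frac\ell L\Big)^{2-p-p\gamma}\Big(1+\log\frac L\ell\Big)^p .
\]
By \eqref{gamma} we have $2-p-p\gamma>0$, so the sum is at most $C$. This proves Theorem \ref{main}.

If $m<\rho_0/\lambda$, then $\tilde\Omega_{\rho_0}^{\rho_1}\subset\BB_{2\rho_1}\setminus Z$. Corollary \ref{offaxis} follows from \eqref{mainest} with $h=g-\delta_{\R^3}$ and with $h=e^{2\alpha-2u}-1$. \qed

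\subsection{Proof of Theorem \ref{geometric}}
The volume form is $e^{2\alpha-3u}dx$, so the first assertion is \eqref{mainest} with $p=1$ and $h=e^{2\alpha-3u}-1$.

Let $m<\rho_0/2$. Each function $h$ in \eqref{scalars} has $W^{1,1}(\Omega)$ norm at most $C\sqrt m$. Extend it, by reflection and a cutoff, to a compactly supported Lipschitz function with $\|\nabla h\|_{L^1(\R^2)}\le C\sqrt m$. Given a unit vector $e$, let $h^*(a)$ be the maximum of $|h|$ on the line $\{x\cdot e=a\}$. Integrating along these lines gives
\begin{equation}\label{hstar}
\int_\R h^*(a)\,da\le\|\nabla h\|_{L^1(\R^2)}\le C\sqrt m .
\end{equation}

The area form of $\Sigma$ is $e^{\alpha-2u}$ times the Euclidean one, and the generating curve of $\Sigma$ is a finite union of $C^1$ graphs. So the area estimate follows from \eqref{hstar} with $h=e^{\alpha-2u}-1$.

For distances take $h=e^{\alpha-u}-1$, and let $e$ point from $x$ to $y$. The segment from $x$ to $y$ has $q$-length at most $|x-y|+\int h^*$. Any curve in $\Omega$ from $x$ to $y$ crosses each line $\{x\cdot e=a\}$ between these points, so its $q$-length is at least $|x-y|-\int h^*$. \qed

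\begin{remark}
For a simply connected manifold with further ends, one may prefer the coordinates of \cite{Chrusciel}, in which those ends are punctures on the axis. At distance $r$ from a puncture one has $|u|+|\alpha|=O(|\log r|)$ and $|\nabla u|+|\nabla\alpha|=O(1/r)$. Theorem \ref{main} also holds in these coordinates, with two changes to the proof. In Lemma \ref{identity} one removes small half discs about the punctures, whose contribution is $O(r|\log r|)$. In Section 5 one adds to the intervals of the heavy boxes a small interval about each puncture, of total length at most $m$.
\end{remark}

\appendix
\section{Examples}

We prove Theorem \ref{sharp}. The examples are built by Brill's conformal method \cite{Brill}. For a function $V$ on $\R^3$ put
\[
[V]=\sup_x\frac1{16\pi}\int_{\R^3}\frac{|V(y)|}{|x-y|}\,dy .
\]
Splitting the integral at a suitable radius shows that $[V]\le C\|V\|_{L^1}^{1/3}\|V\|_{L^2}^{2/3}$.

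\begin{lemma}\label{conformal}
Let $\alpha,V\in C_c^\infty(\{\rho>0\})$ satisfy $V\ge\Delta\alpha$ and $[V]\le1/4$. There is a smooth axisymmetric function $\Phi$, depending only on $V$, with $|\Phi-1|\le2[V]$, such that
\[
g=\Phi^4\big(e^{2\alpha}(d\rho^2+dz^2)+\rho^2d\phi^2\big)
\]
is admissible. It satisfies $\frac12e^{2\alpha-2u}R_g=V-\Delta\alpha$, where $u=-2\log\Phi$, and
\[
\Big|m-\frac14\int\rho\,(V-\Delta\alpha)\Big|\le C\,[V]\,\|V\|_{L^1(\R^3)} .
\]
\end{lemma}

\begin{proof}
Solve $\Phi(x)=1+\frac1{16\pi}\int V(y)\Phi(y)|x-y|^{-1}dy$ in $L^\infty$ by a Neumann series. Then $|\Phi-1|\le2[V]$ and $-\Delta_{\R^3}\Phi=\frac14V\Phi$. By \eqref{scalar},
\[
\tfrac12e^{2\alpha-2u}R_g=-\Delta\alpha-4\Phi^{-1}\Delta_{\R^3}\Phi=V-\Delta\alpha .
\]
Near infinity $g=\Phi^4\delta_{\R^3}$ with $\Phi$ harmonic, so $m=\frac1{8\pi}\int V\Phi\,dx$. It remains to note that $\frac1{8\pi}\int V\,dx=\frac14\int\rho V$ and $\int\rho\,\Delta\alpha=0$.
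\end{proof}

If the supports of $\alpha$ and $V$ stay in a fixed ball, these metrics are uniformly asymptotically flat.

\subsection{Rings: proof of Theorem \ref{sharp}(i)}
Let $\beta>0$. Let $\mu_0\ge0$ be smooth, radial about $\zeta=1$ and supported in $\{|\zeta-1|\le1/4\}$, with $\int\mu_0=2\pi\beta$. Define
\[
\alpha^0(\zeta)=\frac1{2\pi}\int\log\frac{|\zeta+\bar\zeta'|}{|\zeta-\zeta'|}\,\mu_0(\zeta')\ \ge0 .
\]
Then $-\Delta\alpha^0=\mu_0$ in the half plane. By the mean value property,
\begin{equation}\label{cone}
\alpha^0=\beta\log\frac{|\zeta+1|}{|\zeta-1|}
\end{equation}
outside any disc about $1$ that contains the support of $\mu_0$.

Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $n\ge8$ put
\[
\alpha=\chi(n\rho)\big(1-\chi(|\zeta|/n)\big)\alpha^0,\qquad V=\Delta\alpha+\mu_0 .
\]
The function $V$ vanishes where both cutoffs equal one, so it depends only on $\beta$ and $n$. On its support, $\alpha^0\le C\beta\rho/(1+|\zeta|^2)$ and $|\nabla\alpha^0|\le C\beta/(1+|\zeta|^2)$. Hence
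\[
|V|\le\frac{C\beta n}{1+z^2}\,\mathbf 1_{\{\rho\le2/n\}}+\frac{C\beta}{n^3}\,\mathbf 1_{\{|\zeta|\le2n\}} .
\]
Estimating the two terms separately gives $\|V\|_{L^1(\R^3)}\le C\beta$ and $[V]\le C\beta n^{-1/3}$. When this is small, Lemma \ref{conformal} gives an admissible metric with
\begin{equation}\label{ringmass}
m=\frac{\pi\beta}2+O(\beta^2n^{-1/3}).
\end{equation}

Take $\beta=\frac1p-\frac12$, let $\mu_0$ be supported in $\{|\zeta-1|\le1/n\}$, and let $n\to\infty$. By \eqref{ringmass}, $\lambda_pm_n\to1$. For every choice of angle, $g_{zz}\ge\Phi^4e^{2\alpha}\ge\frac1{16}e^{2\alpha}$.

On the rectangles $(\lambda_pm_n,2)\times(-1,1)$ the planar Sobolev embedding $W^{1,p}\subset L^{1/\beta}$ holds with a uniform constant. By \eqref{cone}, $e^{2\alpha/\beta}$ converges pointwise to $|\zeta+1|^2/|\zeta-1|^2$, which is not integrable on $(1,2)\times(-1,1)$. By Fatou's lemma, the $W^{1,p}$ norm of $g_{zz}$ tends to infinity. \qed

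\subsection{Long orbits: proof of Theorem \ref{sharp}(ii)}
We use the quantity $\int e^{|\eta|^2}d\mathrm{vol}_g$, which does not depend on coordinates. Let $\Psi:\tilde\Omega\to\R^3$ be an equivariant embedding and $h=\Psi^*g$. Then $|\eta|^2\circ\Psi\le C|h|$ and $d\mathrm{vol}_h\le C|h|^{3/2}dx$. Since $|h|$ is a function on $\Omega$, \eqref{trudinger} gives
\begin{equation}\label{obstruction}
\|\Psi^*g\|_{W^{1,2}(\tilde\Omega)}\le K\quad\Longrightarrow\quad\int_{\Psi(\tilde\Omega)}e^{|\eta|^2}d\mathrm{vol}_g\le C(\Omega,K).
\end{equation}
We make this integral large with a logarithmic profile, similar to those in the drawstrings of \cite{KX1} but of the opposite sign.

In the ring construction fix $n=8$, and let $\beta$ be small. Call the resulting functions $u_1$ and $\alpha_1$, and recall that $u_1$ does not depend on $\mu_0$. Let $u_0$ be smooth, radial about $1$ and supported in $\{|\zeta-1|\le\varrho\}$, where $\varrho<1/8$. Consider the metric \eqref{metric} with
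\[
u=u_1+u_0,\qquad\alpha=\alpha_1+2u_0,\qquad A=B=0 .
\]
Neither $w$ nor the mass has changed, and \eqref{scalar} gives
\[
\tfrac12e^{2\alpha-2u}R_g=\mu_0+\frac2\rho\partial_\rho u_0-2\nabla u_1\cdot\nabla u_0-|\nabla u_0|^2 .
\]
Thus $R_g\ge0$ if $\mu_0\ge2|\nabla u_0|^2+C_1$ on $\{|\zeta-1|\le\varrho\}$, where $C_1$ depends only on $u_1$. A radial $\mu_0$ with this property and with integral $2\pi\beta$ exists whenever
\begin{equation}\label{room}
2\int|\nabla u_0|^2+4\pi C_1\varrho^2<2\pi\beta .
\end{equation}

Let $T$ be large and $N>T+2$. Choose a smooth $\chi_N$ with $0\le\chi_N'\le1$ which vanishes on $(-\infty,T]$, equals $y-T-1$ for $y\in[T+2,N]$, and is constant on $[N+1,\infty)$. Put
\[
u_0=-\chi_N\Big(\Big(\log\frac1{|\zeta-1|}\Big)^{1/3}\Big),\qquad\varrho=e^{-T^3}.
\]
Then $\int|\nabla u_0|^2\le2\pi/(3T)$. So we can fix $T=T(\beta)$ such that \eqref{room} holds for all $N$.

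Near $\zeta=1$ we have $|\eta|^2\ge ce^{-2u_0}$ and $d\mathrm{vol}_g\ge ce^{u_0}dx$, with $c>0$ independent of $N$. For every $c'>0$,
\[
\int^\infty\exp\big(c'e^{2y^{1/3}}-y^{1/3}-2y\big)\,dy=\infty .
\]
Substituting $y=\log(1/|\zeta-1|)$ and using Fatou's lemma, we see that the integral of $e^{|\eta|^2}$ over any fixed tube about $\{\zeta=1\}$ tends to infinity as $N\to\infty$.

Now choose $\beta_n\to0$, and then choose $N_n$ so that this integral over the tube of radius $1/n$ exceeds $n$. The masses tend to zero by \eqref{ringmass}, and \eqref{obstruction} gives the conclusion. \qed

\subsection{Weak waves: proof of Theorem \ref{sharp}(iii)}
Let $\alpha_0\ge0$ be smooth, not identically zero, and supported in the interior of $\Omega_1^2$. For large $n$, apply Lemma \ref{conformal} with $\alpha=\alpha_0/n$ and $V=\Delta\alpha$. Then $m_n\le Cn^{-2}$, and $m_n>0$ by Lemma \ref{identity} because $u$ is not constant. For every choice of angle,
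\[
g_{zz}-\rho^{-2}g_{\phi\phi}\ge\Phi^4(e^{2\alpha}-1)\ge\frac{\alpha_0}{8n}.
\]
The left side is at most $2|g-\delta_{\R^3}|$. Hence $\|g_n-\delta_{\R^3}\|_{L^1(\tilde\Omega_1^2)}\ge c/n\ge c'\sqrt{m_n}$. \qed

\begin{remark}
No change of coordinates removes the need for the set $Z$. The wells $\big(1+\frac m2(|x|^2+\varepsilon^2)^{-1/2}\big)^4\delta_{\R^3}$ are admissible and have mass $m$, and the volume of $\BB_m$ tends to infinity as $\varepsilon\to0$. On the other hand, a $W^{1,1}$ bound for the metric on a ball bounds its volume, because $W^{1,1}\subset L^{3/2}$.
\end{remark}

\end{document}
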